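\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\oct}{\mathcal{O}}
\newcommand{\mouf}{\mathbb{M}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\mixed}{\mathrm{mixed}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{T}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\title{Moufang sets of mixed type $\F_4$ via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Callens and De Medts obtained explicit formulas for the Moufang sets of mixed type $\F_4$ from a BN-pair construction and a computer calculation.
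We give a short proof of their theorem by hand, in which the root group is the solution set of a first order differential equation over an octonion algebra.
\end{abstract}

\section{Introduction}

Moufang sets go back to Tits \cite{Durham}, and their basic examples come from simple algebraic groups of relative rank one.
Imperfect fields supply further examples.
Among these are the {\em Moufang sets of mixed type $\F_4$} of Callens and De Medts \cite{CD}, which arise from an involution of a mixed group $\F_4(K,L)$ in characteristic~$2$.

The main result of \cite{CD}, Theorem~6.2, describes them as $\mouf(U,\tau)$ for an explicit group $U$ and an explicit permutation $\tau$.
Its proof studies the involution on a subgroup of type $\B_3$, adapts a method of Steinbach to build a BN-pair of rank one, and then finds $\tau$ by running a rewriting algorithm for products of root elements in {\tt Sage}.
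We know of no other proof.

In this paper we start from the formulas instead.
After a change of coordinates, $U$ consists of the pairs of octonions $(a,y)$ such that $\N(a) = \tr(y)$ and
\[ Dy + \ol{Da} \cdot a \ \text{ is a scalar} \]
for every derivation $D$ of the underlying inseparable field extension.
The map $\tau$ becomes $(a,y) \mapsto (ay^{-1}, y^{-1})$.
One application of a Moufang identity shows that $\tau$ preserves the equation, and the equation itself forces $y$ to be invertible.
The Moufang property can then be read off from $3 \times 3$ matrices, and the same equation detects the mixed root groups.
We need no computer, no Bruhat decomposition and no result of \cite{CD}.
Apart from standard facts on octonions and root groups, we only use the classical description of $\F_4$ by the determinant of hermitian matrices.

Several ingredients have earlier sources.
The formula $(ay^{-1},y^{-1})$ and the use of hermitian matrices come from the algebraic case, due to De Medts and Van Maldeghem \cite{DVM}.
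The change of coordinates is used in \cite[Section~7]{CD} to compare with that case.
Describing a subfield by derivations is Jacobson's inseparable Galois theory \cite{Jac}.
Our equation can be viewed as an infinitesimal counterpart of the description of mixed groups by very special isogenies \cite[Chapter~7]{CGP}, \cite{Naert}, and Roth and Van Maldeghem \cite{RVM} have described mixed buildings of type $\F_4$ explicitly in projective $25$-space.
We do not rely on these descriptions.

Section~\ref{se:setup} fixes the notation and corrects a misplaced bar in the formulas of \cite{CD}.
Section~\ref{se:der} studies the differential equation, and section~\ref{se:herm} constructs the Moufang set.
In section~\ref{se:mixed} we locate it in the mixed group, which completes the proof (Theorem~\ref{th:main}).
Section~\ref{se:alg} comments on the algebraic case.

\section{Setup}\label{se:setup}

\subsection{Moufang sets}

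A {\em Moufang set} consists of a set $X$ and groups $U_x \leq \Sym(X)$, $x \in X$, such that $U_x$ fixes $x$ and is regular on $X \setminus \{x\}$, and such that conjugation by any element $h$ of the group they generate carries $U_x$ to the group attached to the image of $x$ under $h$.

Given a group $(U,+)$ and a permutation $\tau$ of $U^* = U \setminus \{0\}$, put $X = U \cup \{\infty\}$ and let $\tau$ interchange $0$ and $\infty$.
Let $U_\infty$ be the group of translations $x \mapsto x+v$, let $U_0$ be its conjugate by $\tau$, and let $U_v$ be the conjugate of $U_0$ by the translation over $v$.
These data are denoted by $\mouf(U,\tau)$; see \cite{DW}.
We will compose maps from right to left, which does not affect these notions.

\subsection{Octonion algebras}\label{ss:oct}

Throughout, $\ell^2 \leq k \leq \ell$ are fields of characteristic $2$, $K/k$ is a separable quadratic field extension, and $L = K \otimes_k \ell$.
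We fix $\gamma \in K$ with $\gamma + \ol\gamma = 1$.
Let $\oct$ be an octonion division algebra over $k$ containing $K$, and write $\oct_F = \oct \otimes_k F$.
By Cayley--Dickson doubling, there are $\alpha,\beta \in k^\times$ such that $\oct = K^4$ and $\oct_\ell = L^4$, with product
\begin{equation}\label{eq:prod}
\begin{aligned}
xy = \bigl( & x_1y_1+\alpha\ol{x_2}y_2+\beta\ol{x_3}y_3+\alpha\beta x_4\ol{y_4}, \ \
 x_2y_1+\ol{x_1}y_2+\beta x_4\ol{y_3}+\beta\ol{x_3}y_4, \\
 & x_3y_1+\ol{x_1}y_3+\alpha x_4\ol{y_2}+\alpha \ol{x_2}y_4, \ \
 x_3y_2+x_2y_3+x_4\ol{y_1}+x_1y_4 \bigr) .
\end{aligned}
\end{equation}
The conjugate is $\ol{x} = (\ol{x_1},x_2,x_3,x_4)$, the trace is $\tr(x) = x + \ol{x}$, and the norm is
$\N(x) = x_1\ol{x_1}+\alpha x_2\ol{x_2}+\beta x_3\ol{x_3}+\alpha\beta x_4\ol{x_4}$.
We write $K_1 \subset \oct$ and $L_1 \subset \oct_\ell$ for the first summands, and we call the elements of $F \cdot 1 \subset \oct_F$ {\em scalars}.
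Our standing assumption is that
\[ \N \text{ is anisotropic on } \oct_\mixed := L \oplus K^3 = L_1 + \oct . \]
We do not assume that $\oct_\ell$ is a division algebra.

Define $f \colon \oct_\ell \to \oct_\ell$ and $g \colon \oct_\ell \times \oct_\ell \to L_1$ by
\begin{equation}\label{eq:fg}
\begin{aligned}
f(a) &:= \bigl( \N(a), \ a_1a_2 + \beta\ol{a_3}a_4, \ a_1a_3+\alpha\ol{a_2}a_4, \ a_2a_3+\ol{a_1}a_4 \bigr), \\
g(a,c) &:= \ol{a_1}c_1 + \alpha\ol{a_2}c_2 + \beta\ol{a_3}c_3 + \alpha\beta a_4\ol{c_4} ,
\end{aligned}
\end{equation}
so that $g(a,c)$ is the first coordinate of $\ol{a}c$.
The map $f$ is quadratic and defined over $k$, and $\tr(f(a)) = 0$.
Comparing coordinates with \eqref{eq:prod} gives
\begin{equation}\label{eq:polar}
f(a+c)+f(a)+f(c) = \ol{c}a + g(a,c) .
\end{equation}
Nothing else about $f$ will be used.
The group to be studied is
\begin{equation}\label{eq:U}
\begin{gathered}
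U := \{ (a,b) \in \oct_\ell \oplus \oct_\mixed \mid \N(a) = \tr(b) \}, \\
(a,b)+(c,d) := (a+c,\ b+d+g(a,c)) .
\end{gathered}
\end{equation}

\begin{remark}\label{re:bar}
In \cite[Remark~5.1]{CD}, the term $\alpha\beta x_4\ol{y_4}$ of \eqref{eq:prod} is printed as $\alpha\beta \ol{x_4}y_4$, and $g$ is printed accordingly.
That product is not an octonion multiplication: for $x = (\gamma,0,0,\gamma)$ and $y = (1,0,0,1)$ it gives $\N(xy) = \N(x)\N(y) + \alpha\beta$.
Moving this bar, in the product and hence in $g$, is our only change to the formulas.
The corrected $g$ is the expression found in \cite[Section~6.1]{CD}, if $t_{15}$ is taken there as the fourth coordinate.
\end{remark}

We recall some facts that hold in every $\oct_F$; see \cite[Chapter~1]{SV}.
The norm is multiplicative, its polar form $\langle x,y \rangle = \ol{x}y + \ol{y}x$ is nondegenerate, and any two elements generate an associative subalgebra (Artin's theorem).
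Moreover,
\begin{gather}
\ol{x}(xz) = (zx)\ol{x} = \N(x)z, \qquad (xy)(zx) = x(yz)x, \label{eq:mouf} \\
\ol{x}(yz) + \ol{y}(xz) = (zx)\ol{y} + (zy)\ol{x} = \langle x,y \rangle z . \label{eq:lin}
\end{gather}
If $x \neq 0$, we can choose $y$ with $\langle \ol{x},y \rangle = 1$ and apply \eqref{eq:lin} to $\ol{x}$ and $y$. This gives
\begin{equation}\label{eq:ann}
\ol{x}z = 0 \implies z \in x\oct_F, \qquad z\ol{x} = 0 \implies z \in \oct_F x .
\end{equation}

\subsection{Mixed groups}\label{ss:mixed}

The root system $\Phi$ of type $\F_4$ has long roots $\pm e_i \pm e_j$ and short roots $\pm e_i$ and $\frac12(\pm e_1 \pm e_2 \pm e_3 \pm e_4)$.
Let $G$ be a group of this type with a maximal torus $S$ split over $K$, and with root groups $u_r \colon \mathbb{G}_a \to G$ defined over $K$.
Put $F_r = K$ for long roots and $F_r = L$ for short roots.
Tits' mixed group $\F_4(K,L)$ \cite[Section~10.3]{Tits74} is the subgroup of $G(L)$ generated by all $u_r(F_r)$ and by those $h \in S(L)$ with $r(h) \in F_r$ for all $r$.
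Let $U_+$ and $U_-$ be the subgroups generated by the $u_r(F_r)$ for which the coefficient of $e_4$ in $r$ is positive and negative, respectively.

Let $t \mapsto t^\sigma$ be the nontrivial automorphism of $L/\ell$.
As in \cite[Section~5.1]{CD}, we consider involutions of $\F_4(K,L)$ of the form
\begin{equation}\label{eq:sigma}
\sigma \colon u_r(t) \mapsto u_{\sigma(r)}(c_r t^\sigma), \qquad c_r \in K^\times,
\end{equation}
where $\sigma$ acts on $\Phi$ by fixing $e_4$ and negating $e_1,e_2,e_3$.
Put
\[ U^1 := U_+ \cap \Fix(\sigma), \qquad V^1 := U_- \cap \Fix(\sigma), \qquad G^1 := \langle U^1, V^1 \rangle . \]
A Moufang set {\em corresponds to $\F_4(K,L)$} if, for such a $\sigma$, it is isomorphic to the set of $G^1$-conjugates of $U^1$, with these conjugates as root groups acting by conjugation.
This is the construction of \cite[Section~6]{CD}.

\section{A differential equation}\label{se:der}

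\subsection{Description of the group $U$}

Let $\Der$ be the set of $k$-derivations of $\ell$.
Their common kernel is $k$.
Indeed, given $t \in \ell \setminus k$, choose an intermediate field $m$ maximal with $t \notin m$.
Since $\ell^2 \leq m$, we have $\ell = m \oplus mt$, and $p+qt \mapsto q$ is a derivation that does not kill $t$.

Each $D \in \Der$ extends $K$-linearly to $L$, where the common kernel is $K$.
For $F \in \{\ell, L\}$, it acts on $\oct \otimes_k F$ through the second factor, as a derivation commuting with conjugation.
When $D$ is fixed, we write $x'$ for $Dx$.
For a quadratic map $q$ defined over $k$, expansion in a basis shows that $q(x)'$ is the polar form of $q$ evaluated at $(x,x')$.
In particular, $\N(x)' = \langle x,x' \rangle$.

For any field $F$ containing $k$, consider the group
\[ H(F) := \{ (a,y) \in \oct_F^2 \mid \N(a) = \tr(y) \}, \quad (a,y)+(c,z) := (a+c,\ y+z+\ol{c}a) . \]
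For $F \in \{\ell,L\}$, $D \in \Der$ and $(a,y) \in H(F)$, we set
\[ \omega_D(a,y) := y' + \ol{a'}a . \]
This element has trace $\N(a)' + \langle a,a' \rangle = 0$, and the product rule gives
\begin{align}
\omega_D\bigl( (a,y)+(c,z) \bigr) &= \omega_D(a,y) + \omega_D(c,z) + \langle a',c \rangle , \label{eq:hom} \\
\omega_D(ta,t^2y) &= t^2\omega_D(a,y) + tt'\N(a) \qquad (t \in F). \label{eq:scale}
\end{align}
So $\omega_D$ is a homomorphism modulo scalars, and
\[ \tilde U(F) := \{ v \in H(F) \mid \omega_D(v) \text{ is a scalar for all } D \in \Der \} \]
is a subgroup of $H(F)$.
We abbreviate $\tilde U(\ell)$ to $\tilde U$.

\begin{lemma}\label{le:phi}
The map $\varphi(a,b) := (a, b+f(a))$ is an isomorphism from $U$ to $\tilde U$.
\end{lemma}
\begin{proof}
The same formula defines an involution of the set $H(\ell)$, and by \eqref{eq:polar} it turns the addition \eqref{eq:U} into that of $H(\ell)$.
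Again by \eqref{eq:polar}, $f(a)' = \ol{a'}a + g(a,a')$, so
\[ \omega_D(a,b+f(a)) = b' + g(a,a') . \]
The elements of trace zero in $L_1$ are the scalars.
Hence this element is a scalar if and only if $b' \in L_1$.
That holds for all $D$ if and only if $b_2,b_3,b_4 \in K$.
\end{proof}

\subsection{Description of the map $\tau$}

\begin{lemma}\label{le:key}
If $(a,y) \in \tilde U$, then $(a\ol{y}, \N(y)\ol{y}) \in \tilde U$.
\end{lemma}
\begin{proof}
Put $c = a\ol{y}$; then $\N(c) = \tr(y)\N(y) = \tr(\N(y)\ol{y})$.
Fix $D$ and write $y' = \ol{a'}a + \mu$ with $\mu \in \ell$.
Since $\ol{y} + \N(a) = y$, we have
\begin{equation}\label{eq:c}
c' = a'\ol{y} + a(\ol{a}a' + \mu) = a'y + \mu a .
\end{equation}
By \eqref{eq:mouf},
\[ \ol{c'}c = (\ol{y}\,\ol{a'})(a\ol{y}) + \mu\N(a)\ol{y} = \ol{y}(y'+\mu)\ol{y} + \mu\tr(y)\ol{y} = \ol{y}y'\ol{y} + \mu\N(y) . \]
On the other hand, $(\N(y)\ol{y})' = (\ol{y}y' + \ol{y'}y)\ol{y} + \N(y)\ol{y'} = \ol{y}y'\ol{y}$.
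So $\omega_D(c,\N(y)\ol{y}) = \mu\N(y)$ is a scalar.
\end{proof}

The anisotropy assumption enters through the next lemma only.

\begin{lemma}\label{le:W}
Let $W$ be a subspace of $\oct_\ell$ on which $\N$ vanishes.
If $DW \subseteq W + \ell$ for all $D \in \Der$, then $W = 0$.
\end{lemma}
\begin{proof}
Let $x$ be a vector in the reduced echelon basis of $W+\ell$ with respect to a $k$-basis of $\oct$.
For each $D$, the vector $x'$ lies in $W + \ell$ and all its pivot coordinates vanish, so $x' = 0$.
Thus $x \in \oct$.
Write $x = w+t$ with $w \in W$ and $t \in \ell$.
Then $w \in \oct_\mixed$ and $\N(w) = 0$, so $w = 0$.
Therefore $W \subseteq \ell$, and hence $W = 0$.
\end{proof}

\begin{proposition}\label{pr:tau}
If $(a,y) \in \tilde U^*$, then $\N(y) \neq 0$, and
\[ \tilde\tau(a,y) := (ay^{-1},y^{-1}) \]
belongs to $\tilde U^*$.
\end{proposition}
\begin{proof}
We first show that $(a,0) \in \tilde U$ implies $a = 0$.
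Suppose that $a \neq 0$; note that $\N(a) = 0$.
Let
\[ W := \{ x \in \oct_\ell \mid \tr(x) = 0, \ ax = 0 \} . \]
The norm vanishes on $W$, since $\N(x)a = (ax)\ol{x}$.
It also vanishes on $a\oct_\ell$, so $\dim a\oct_\ell \leq 4$ and $\dim W \geq 3$.
Fix $D$.
The scalar $\ol{a'}a$ has norm zero, so it vanishes, as does its conjugate $\ol{a}a'$.
By \eqref{eq:ann}, $a' = az$ for some $z$.
For $x \in W$ we have $\ol{x} = x$, and \eqref{eq:lin} gives
\[ 0 = (ax)' = (az)\ol{x} + ax' = a\bigl( \langle z,x \rangle + x' \bigr) . \]
The last factor has trace zero, so $x' \in W + \ell$.
This contradicts Lemma~\ref{le:W}.

Now let $(a,y) \in \tilde U^*$, so that $y \neq 0$, and suppose that $\N(y) = 0$.
By Lemma~\ref{le:key}, $(a\ol{y},0) \in \tilde U$, so $a\ol{y} = 0$ by the first paragraph.
Hence $a = zy$ for some $z$, by \eqref{eq:ann}.
For each $D$, equation \eqref{eq:c} reads $a'y = \mu a$, and \eqref{eq:lin} gives
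\[ y' + \mu = \ol{a'}(zy) = \langle a',z \rangle y + \ol{z}(a'y) = \bigl( \langle a',z \rangle + \mu\N(z) \bigr) y . \]
So $W = \ell y$ contradicts Lemma~\ref{le:W}.

Thus $\N(y) \neq 0$, and the last claim follows from Lemma~\ref{le:key} and \eqref{eq:scale} with $t = \N(y)^{-1}$.
\end{proof}

\section{Construction of the Moufang set}\label{se:herm}

\subsection{Hermitian matrices}

Let $A$ be the space of hermitian $3 \times 3$ matrices $M = (m_{ij})$ over $\oct$ with scalar diagonal, equipped with the cubic form
\begin{multline*}
\det M = m_{11}m_{22}m_{33} + m_{11}\N(m_{23}) + m_{22}\N(m_{31}) \\ + m_{33}\N(m_{12}) + \tr(m_{12}m_{23}m_{31}) .
\end{multline*}
We write $E_{ij}$ for the matrix units and $*$ for the conjugate transpose, and we extend scalars freely.
We use two classical facts, valid in every characteristic.
\begin{enumerate}
\item[(1)] For $i \neq j$, the map $x_{ij}(a) \colon M \mapsto (1+aE_{ij})M(1+\ol{a}E_{ji})$ preserves $\det$; see \cite[Section~4]{Wilson}.
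\item[(2)] The linear maps preserving $\det$ and the identity matrix form the automorphism group of the Albert algebra $A$, which is a connected simple $k$-group of type $\F_4$; see \cite[Sections~9 and~10]{GPR}.
\end{enumerate}
Put $Q := E_{13}+E_{22}+E_{31}$.
The map $x_{31}(1)x_{13}(\gamma)$ sends $Q$ to the identity matrix, so the stabilizer $G$ of $\det$ and $Q$ is also a $k$-group of type $\F_4$.
It contains the involution
\[ n := x_{13}(1)x_{31}(1)x_{13}(1) \colon M \mapsto QMQ . \]

For $(a,y) \in H(F)$, let $u(a,y) := x_{23}(a)x_{13}(y)x_{12}(\ol{a})$.
If $M$ has scalar entries, then Artin's theorem gives
\[ u(a,y)M = mMm^*, \qquad m = \begin{pmatrix} 1 & \ol{a} & y \\ 0 & 1 & a \\ 0 & 0 & 1 \end{pmatrix} . \]
In particular, $u(a,y)Q = Q + (\N(a)+\tr(y))E_{11} = Q$, so $u(a,y) \in G(F)$.
Also,
\begin{equation}\label{eq:point}
u(a,y)E_{33} = \xi\xi^*, \qquad \xi = (y,a,1)^t .
\end{equation}
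Let $p(a,y)$ be the line spanned by this matrix, and let $\infty$ be the line spanned by $E_{11}$.
These lines are all distinct, since the last column of $\xi\xi^*$ is $\xi$.
The map $n$ interchanges $p(0,0)$ and $\infty$, and it replaces $\xi$ by $(1,a,y)^t$.
If $\N(y) \neq 0$, this column equals $(y^{-1},ay^{-1},1)^t\,y$, so by Artin's theorem
\begin{equation}\label{eq:n}
n\,p(a,y) = p(ay^{-1},y^{-1}) .
\end{equation}

\subsection{A parabolic subgroup}

Let $z,s_1,s_2 \in K_1^\times$ with $\N(s_1) = \N(s_2) = 1$.
By \eqref{eq:prod}, the map $\theta(x) := (x_1,s_1x_2,s_2x_3,s_1s_2x_4)$ is an automorphism of $\oct$ fixing $K_1$ pointwise.
The matrix $d := \diag(z,\ol{z}/z,1/\ol{z})$ has determinant $1$, so it is a product of elementary matrices over $K_1$, and it satisfies $dQd^* = Q$.
Therefore
\[ h(z,s_1,s_2) \colon M \mapsto d\,\theta(M)\,d^* \]
lies in $G$.
This remains true after extension of scalars, and defines a homomorphism $h$ from a four-dimensional $k$-torus to $G$.
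Its kernel is finite: the entry in position $(2,3)$ forces $z^3 = 1$, and $z$ then determines $\theta$.
So the image $S$ of $h$ is a maximal torus of $G$, and it splits over $K$.

Let $S_1$ be the three-dimensional subtorus obtained by requiring $\N(z) = 1$, and let $\lambda$ be the cocharacter $\lambda(t) := h(t,1,1)$, with $t$ scalar.
Then
\begin{equation}\label{eq:lambda}
\lambda(t)\,u(a,y)\,\lambda(t)^{-1} = u(ta,t^2y) .
\end{equation}
Let $P$ be the parabolic subgroup defined by $\lambda$.
Its unipotent radical $R$ consists of the elements $x$ with $\lambda(t)x\lambda(t)^{-1} \to 1$ as $t \to 0$.
Each element of $R(L)$ is uniquely a product $\prod u_r(t_r)$ with $t_r \in L$, taken in a fixed order over the roots whose {\em degree} $\langle r,\lambda \rangle$ is positive; see \cite[Sections~8.2, 8.4 and~13.4]{Springer}.

\begin{lemma}\label{le:R}
\begin{enumerate}
\item[\rm (i)] The roots of $G$ can be identified with $\Phi$ so that the degree of a root is twice its coefficient of $e_4$, and $n$ acts as the reflection in $e_4$.
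\item[\rm (ii)] The map $u \colon H \to R$ is an isomorphism of $k$-varieties, and $u(w)u(v) = u(v+w)$ for all $v,w$.
\item[\rm (iii)] The stabilizer of $\infty$ in $G(\ell)$ is $P(\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $nh(z,s_1,s_2)n = h(1/\ol{z},s_1,s_2)$, so $n$ inverts $\lambda$ and centralizes $S_1$.
It is therefore a reflection in the Weyl group, and $\lambda$ is a positive multiple of the coroot of some root $r_0$.
Exactly $15$ roots of $\Phi$ have positive inner product with $r_0$.
They lie in two layers, of sizes $8$ and $7$ if $r_0$ is short, and of sizes $14$ and $1$ if $r_0$ is long.
So $\dim R = 15$, and $P$ is a maximal parabolic subgroup.

The variety $H$ is an affine space of dimension $15$.
The map $u$ is a closed immersion by \eqref{eq:point}, and its image lies in $R$ by \eqref{eq:lambda}.
Hence it is an isomorphism onto $R$.
By \eqref{eq:lambda} again, there are $8$ roots of degree $1$ and $7$ of degree $2$.
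So $r_0$ is short and we may take $r_0 = e_4$, which proves (i).

For $i<j$, the map $x_{ij}(c)$ acts on the last column of a matrix by a row operation alone.
So $u(c,z)$ changes the last column $(y,a,1)^t$ into $(y+z+\ol{c}a,\ a+c,\ 1)^t$.
Since $u(c,z)u(a,y)$ lies in $R$, it is determined by the last column of its value on $E_{33}$, and (ii) follows.

Finally, $P$ fixes $\infty$, which is the highest weight space of $\lambda$ in $A$.
Since $P$ is maximal and $n$ moves $\infty$, we obtain (iii).
\end{proof}

\subsection{The Moufang property}

\begin{proposition}\label{pr:mouf}
The map $\tilde\tau$ is a permutation of $\tilde U^*$, and $\mouf(\tilde U,\tilde\tau)$ is a Moufang set.
It is isomorphic to the set of conjugates of $u(\tilde U)$ in $\Gamma := \langle u(\tilde U),\ n\,u(\tilde U)\,n \rangle$, with these conjugates as root groups.
\end{proposition}
\begin{proof}
Identify $\tilde U \cup \{\infty\}$ with the set of lines $X := p(\tilde U) \cup \{\infty\}$.
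By Lemma~\ref{le:R}, $u(\tilde U)$ fixes $\infty$ and acts on $\tilde U$ as the group of translations.
By Proposition~\ref{pr:tau} and \eqref{eq:n}, $n$ preserves $X$ and acts as $\tilde\tau$.
Since $x_{13}(1) = u(0,1)$ and $x_{31}(1) = n\,u(0,1)\,n$, we have $n \in \Gamma$.
So $\Gamma$ acts transitively on $X$.

If $u(v) \in R(\ell)$ preserves $X$, then $p(v) = u(v)p(0) \in X$, so $v \in \tilde U$.
Hence $u(\tilde U)$ is precisely the stabilizer of $X$ in $R(\ell)$.
An element of $\Gamma$ fixing $\infty$ lies in $P(\ell)$, so it normalizes $R(\ell)$.
It also preserves $X$, and therefore it normalizes $u(\tilde U)$.

It follows that $U_{x\infty} := x\,u(\tilde U)\,x^{-1}$, for $x \in \Gamma$, is well defined, and that these groups make $X$ into a Moufang set.
They are the groups in the definition of $\mouf(\tilde U,\tilde\tau)$.
Each has a unique fixed point in $X$, which identifies $X$ with the conjugacy class of $u(\tilde U)$.
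\end{proof}

\section{The Moufang set of mixed type $\F_4$}\label{se:mixed}

\subsection{The involution and its fixed points}

We form $\F_4(K,L) \leq G(L)$ with respect to the torus $S$.
Since $G$ is defined over $k$, the automorphism $\sigma$ of $L/\ell$ acts on $G(L)$.
It fixes $\lambda$ and negates the cocharacters of $S_1$, which span the hyperplane orthogonal to $e_4$.
As the $u_r$ are defined over $K$, the action has the form \eqref{eq:sigma}, and it preserves $\F_4(K,L)$.

\begin{lemma}\label{le:U1}
We have $U_+ = u(\tilde U(L))$.
Consequently, $U^1 = u(\tilde U)$, $V^1 = n\,u(\tilde U)\,n$ and $G^1 = \Gamma$.
\end{lemma}
\begin{proof}
For a root $r$ of positive degree, write $u_r(1) = u(a_r,y_r)$ with $a_r,y_r \in \oct_K$.
Every $D \in \Der$ kills $a_r$ and $y_r$.

The eight roots of degree $1$ are short.
For them, \eqref{eq:lambda} gives $u_r(t) = u(ta_r,t^2y_r)$, which lies in $u(\tilde U(L))$ for all $t \in L$, by \eqref{eq:scale}.

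The roots of degree $2$ are $e_4$ and the six long roots $e_4 \pm e_i$, $i \leq 3$.
For them, \eqref{eq:lambda} gives the polynomial identity $u_r(t^2) = u(ta_r,t^2y_r)$, so $a_r = 0$ and $u_r(t) = u(0,ty_r)$.
These seven vectors $y_r$ are linearly independent over $L$, by the uniqueness of the product decomposition in $R(L)$.
Now $e_4$ is the sum of two roots $r,s$ of degree $1$, and Chevalley's commutator formula gives $[u_r(1),u_s(1)] = u_{e_4}(t)$ with $t \neq 0$.
The commutator of $(a,y)$ and $(c,z)$ in $H$ is $(0,\langle a,c \rangle)$.
So $y_{e_4}$ is a nonzero scalar, and the other six $y_r$ are linearly independent modulo scalars.

If $u(v) = \prod u_r(t_r)$ is any element of $R(L)$, then by \eqref{eq:hom}
\[ \omega_D(v) \equiv \sum_{r \text{ long}} t_r'\,y_r \quad \text{modulo scalars.} \]
Thus $v \in \tilde U(L)$ if and only if $t_r \in K$ for all long $r$.
Since $\tilde U(L)$ is a group, this proves that $U_+ = u(\tilde U(L))$.

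The map $u$ is defined over $k$, so taking fixed points gives $U^1 = u(\tilde U)$.
The element $n \in G(k)$ is fixed by $\sigma$ and acts as the reflection in $e_4$.
Hence $U_- = nU_+n$ and $V^1 = nU^1n$.
\end{proof}

\begin{remark}
The constants $c_r$ depend on the choice of the $u_r$, and the theorem below does not involve them.
They can be normalized so that $\sigma$ is exactly the involution of \cite{CD}, as follows.

Choose a Chevalley parametrization.
No signs occur in characteristic $2$, so $r \mapsto c_r$ is a character of the root lattice.
For $r$ of degree $1$, the $a_r$ are weight vectors of $S$ in position $(2,3)$, with distinct weights.
So each of the four summands of $\oct_K = (K_1 \otimes_k K)^4$ is spanned by a pair $a_r, a_{\sigma(r)}$, and the two vectors are multiples of the two primitive idempotents.
The Weyl group of type $\B_3$ permutes the four pairs of roots arbitrarily.
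We may therefore let the first three summands belong to
\[ \rho_1 = \tfrac12(1,1,-1,1), \qquad \rho_2 = \tfrac12(1,-1,1,1), \qquad \rho_3 = \tfrac12(-1,1,1,1) . \]
Since $\rho_1,\sigma(\rho_1),\rho_2,\rho_3$ is a basis of the root lattice, we can rescale the parametrization so that the nonzero coordinates of the four corresponding $a_r$ are idempotents.
The commutator formula gives $\langle a_r,a_{\sigma(r)} \rangle = y_{e_4}$, and $r = \rho_1$ shows that $y_{e_4} = 1$.
Hence $c_r = \langle a_r,\sigma(a_r) \rangle$.
On our basis this takes the values $1,1,\alpha,\beta$, as in \cite[Section~6.1]{CD}.
\end{remark}

\subsection{Conclusion}

We can now state and prove \cite[Theorem~6.2]{CD}, with the correction of Remark~\ref{re:bar}.

\begin{theorem}\label{th:main}
Let $\ell^2 \leq k \leq \ell$ be fields of characteristic $2$, let $K/k$ be a separable quadratic field extension, and let $L = K \otimes_k \ell$.
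Let $\oct = K^4$ be an octonion division algebra over $k$, with product \eqref{eq:prod}, and assume that the norm of $\oct_\ell = L^4$ is anisotropic on $\oct_\mixed = L \oplus K^3$.
Let $f$ and $g$ be as in \eqref{eq:fg}, and let $U$ be the group \eqref{eq:U}.
Then $b+f(a)$ is invertible for all $(a,b) \in U^*$, the formula
\[ \tau(a,b) := \Bigl( a \bigl( b+f(a) \bigr)^{-1}, \ \bigl( b+f(a) \bigr)^{-1} + f\bigl( a (b+f(a))^{-1} \bigr) \Bigr) \]
defines a permutation of $U^*$, and $\mouf(U,\tau)$ is a Moufang set corresponding to the mixed group $\F_4(K,L)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:phi}, $\varphi \colon U \to \tilde U$ is an isomorphism, with inverse $(a,y) \mapsto (a,y+f(a))$.
So $b+f(a)$ is invertible by Proposition~\ref{pr:tau}, and the displayed formula says that $\tau = \varphi^{-1} \circ \tilde\tau \circ \varphi$.
By Proposition~\ref{pr:mouf}, $\tau$ is a permutation and $\mouf(U,\tau) \cong \mouf(\tilde U,\tilde\tau)$ is a Moufang set.
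By the same proposition and Lemma~\ref{le:U1}, it is the Moufang set formed by the $G^1$-conjugates of $U^1$.
\end{proof}

\section{The algebraic case}\label{se:alg}

If $k = \ell$, then $\Der = 0$ and $\tilde U = H(k)$, and $\mouf(\tilde U,\tilde\tau)$ is the algebraic Moufang set of type $\F_4$ in the form given in \cite{DVM}.
More generally, if $\oct_\ell$ is a division algebra, then the differential equation cuts out the mixed Moufang set inside the algebraic Moufang set $\mouf(H(\ell),\tilde\tau)$.

\begin{remark}
It is asked in \cite[Section~7]{CD} whether anisotropy on $\oct_\mixed$ forces $\oct_\ell$ to be a division algebra.
We do not decide this.
Proposition~\ref{pr:tau} holds either way, so our proof does not depend on the answer.
\end{remark}

\end{document}
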